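\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\uSF}{\underline{\mathrm{SF}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Up}{\Upsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}

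\begin{document}
\title{A direct construction of \\ motivic invariants of Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Up$ be an additive and multiplicative invariant of
quasiprojective varieties, whose values on the general linear groups
are invertible. Joyce proved that $\Up$ extends in exactly one way to
finite type Artin stacks with affine stabilizers, if a quotient
$[X/G]$ by a special group is to have the value $\Up(X)/\Up(G)$. The
difficulty lies in cutting a stack into such quotients, for which
Joyce and later authors quote a theorem of Kresch, proved using gerbes.

We give a short proof of Joyce's theorem that includes this step. A
variety of least dimension dominating an irreducible stack is
generically affine over it. Writing down equations for the fibres
embeds an open substack in $[Z/\GL(n,\K)]$, where $Z$ is the product
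of a Grassmannian and a vector space. One double count then gives the
theorem.
\end{abstract}

\section{Introduction}
\label{s1}

We work over an algebraically closed field $\K$ of any characteristic.
Many invariants $\Up$ of quasiprojective $\K$-varieties, such as the
virtual Poincar\'e polynomial, add up when a variety is cut into
pieces and multiply over products. These are the {\it motivic}
invariants. Put $\ell=\Up(\bA^1)$, and suppose that $\ell$ and all the
$\ell^k-1$ are units. The main theorem of Joyce \cite[Th.~4.10]{Joyc}
then provides a unique motivic extension $\Up'$ of $\Up$ to finite
type Artin stacks with affine geometric stabilizers, subject to
$\Up'([X/G])=\Up(X)/\Up(G)$ for {\it special\/} groups $G$. Our goal
is a simpler proof of this result. It appears as Theorem \ref{main}
below, with Joyce's hypotheses and conclusion.

The proof has a geometric part and a formal part. The geometric part,
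in \S\ref{s3}, shows that every such stack can be cut into quotients
$[X/\GL(n,\K)]$ with $X$ a quasiprojective variety. The formal part,
in \S\ref{s4}, compares two ways of doing so, and takes a few lines.

Here is the idea of \S\ref{s3}. Given an irreducible reduced stack
$\F$, we choose a dominant morphism $p:U\to\F$ from an affine variety
of the least possible dimension, without asking that $p$ be smooth.
Up to nilpotents its geometric generic fibre consists of finitely many
copies of the stabilizer, so $p$ is affine and faithfully flat over an
open substack. By descent, a point $x$ of this substack is determined
by the affine scheme $U_x=p^{-1}(x)$ and the map
$U_x\times U_x\to U\times_\F U$. We describe the scheme by a space of
polynomial equations, and the map by a list of tensors. Together these
are a point of a quasiprojective variety, well defined up to a linear
change of coordinates. This gives the required quotient.

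Results close to Joyce's are due to To\"en \cite{Toen}, who treats
higher stacks, and to Behrend and Dhillon \cite{BeDh}. The shortest
accounts we know are those of Ekedahl \cite[Th.~1.2]{Eked} and
Bridgeland \cite[Lem.~3.9]{Brid}. Like Joyce, they take the geometric
part as known. It is a theorem of Kresch \cite[\S 3.5]{Kres}, and the
usual proof (see also de Jong \cite{deJo}) has five stages. One shows
that an open substack is a gerbe over an algebraic space, neutralizes
the gerbe by a finite flat cover, finds a faithful representation of
the resulting group scheme, pushes it forward to present the stack as
a quotient of an algebraic space, and finally finds an invariant
quasiprojective open set in that space. Hall and Rydh
\cite[Prop.~2.6]{HaRy} use residual gerbes and the characterization of
stacks with the resolution property instead. Our simplification is
that none of these constructions is needed: the group and the
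quasiprojective variety are produced together, by one explicit
morphism.

Several ingredients are borrowed. The fibre product argument in
\S\ref{s4} is Joyce's \cite[Prop.~4.8]{Joyc}, merged here with his
passage to a common refinement, and Lemma \ref{bundle} is also in
\cite[\S 4]{Joyc}. Lemma \ref{points} follows an argument in
\cite[Prop.~3.5]{Brid}, credited there to Kresch. The model for
Theorem \ref{quot} is the classical proof that an affine group is
linear, and that its closed subgroups are stabilizers of subspaces
\cite[1.10, 5.1]{Bore}. The closest argument for stacks that we know
is that of Nath \cite[Th.~3.1]{Nath}. For stacks with quasi-affine
diagonal, he uses an immersion of an atlas in a projective bundle, due
to Rydh, to get a faithful vector bundle on a modification. This yields
a quotient of an algebraic space. The two steps we have not found
elsewhere are the choice of $U$ by minimal dimension, which needs no
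such condition on the diagonal, and the use of equations and tensors
to reach a quasiprojective variety directly.

\section{Background material}
\label{s2}

This section fixes conventions and lists the general facts we quote.
A {\it variety} is a reduced, separated $\K$-scheme of finite type,
possibly reducible.

\subsection{Algebraic groups}
\label{s21}

Algebraic groups are smooth, whereas group schemes need not be. One
calls an algebraic $\K$-group $G$ {\it special\/} when all principal
$G$-bundles over varieties are Zariski locally trivial. The following
facts are classical.
\begin{itemize}
\item Special groups are affine. The groups $\GL(n,\K)$ are special,
and so is a product of two special groups \cite[Exp.~1]{Chev}.
\item An affine algebraic group $G$ is a closed subgroup of some
$\GL(n,\K)$, and $\GL(n,\K)\to\GL(n,\K)/G$ is a principal $G$-bundle
over a quasiprojective variety \cite[1.10, 6.8]{Bore}.
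\item (Chevalley) A connected algebraic group over an algebraically
closed field has a surjective homomorphism to an abelian variety with
affine kernel. An affine algebraic group has no surjective
homomorphism to a nonzero abelian variety \cite[\S\S 1--2]{Conr}.
\end{itemize}

\subsection{Artin stacks}
\label{s22}

By a {\it stack\/} we mean an algebraic $\K$-stack of finite type. As
in \cite{Joyc,LaMo}, its diagonal is separated and quasi-compact. To
{\it shrink\/} a stack is to replace it by a nonempty open substack,
restricting everything over it accordingly. We use flat descent,
constructibility of images, and the four facts below, none of which
involves stabilizers.
\begin{itemize}
\item[(A)] (Generic flatness) A morphism of stacks with reduced target
is flat over a dense open substack of the target. In particular, a
finitely generated quasicoherent algebra on a reduced stack is flat
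over a dense open substack. This is \cite[6.9.1]{EGA}, applied to
atlases.
\item[(B)] A quasicoherent sheaf on a stack is the directed union of
its coherent subsheaves \cite[Prop.~15.4]{LaMo}.
\item[(C)] A separated algebraic space $F$ of finite type over a field
is affine if $F^\red$ is affine \cite[\S III.3]{Knut}.
\item[(D)] A separated, finite type morphism from an algebraic space
to an irreducible variety is affine over a nonempty open set if its
geometric generic fibre is affine. This is descent followed by
spreading out; see \cite[8.10.5]{EGA} for schemes and
\cite[Th.~C]{Rydh} for algebraic spaces.
\end{itemize}

\begin{dfn}
\label{defSF}
A stack $\F$ has {\it affine geometric stabilizers} if the group
$\Aut(x)^\red$ is affine for each $x:\Spec\K\to\F$. This property
passes to locally closed substacks and to products. The $\Q$-algebra
$\uSF(\Spec\K)$ of \cite[\S 3]{Joyc} is spanned by the isomorphism
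classes $[\F]$ of such stacks, modulo
\begin{equation}
[\F]=[\G]+[\F\setminus\G]\qquad\text{for $\G$ closed in $\F$,}
\label{cut}
\end{equation}
with product $[\F]\cdot[\G]=[\F\times\G]$. Note that \eqref{cut}
forces $[\emptyset]=0$ and $[\F]=[\F^\red]$.
\end{dfn}

The condition on stabilizers concerns only $\K$-points, but we shall
need it at a generic point.

\begin{lem}
\label{points}
Let\/ $\F$ have affine geometric stabilizers, and let\/
$\Om\supseteq\K$ be an algebraically closed field. Then
$\Aut(\xi)^\red$ is affine for every $\xi:\Spec\Om\to\F$.
\end{lem}

\begin{proof}
Let $H$ be the identity component of $\Aut(\xi)^\red$, and $H\to A$ a
surjection onto an abelian variety with affine kernel. The point
$\xi$, the smooth closed subgroup $H\subseteq\Aut(\xi)$ and the
surjection $H\to A$ spread out over a finitely generated
$\K$-subalgebra $B\subseteq\Om$, with $A$ becoming an abelian scheme.
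Specialize at a $\K$-point of $\Spec B$, with image $x$ in $\F$. Then
a closed subgroup of the affine group $\Aut(x)^\red$ surjects onto an
abelian variety of dimension $\dim A$. So $A=0$. Hence $H$ is affine,
and so is $\Aut(\xi)^\red$.
\end{proof}

\section{Quotient presentations of stacks}
\label{s3}

We construct an affine cover in \S\ref{s31}, and turn it into a
quotient presentation in \S\ref{s32}.

\subsection{Affine covers and their fibres}
\label{s31}

The hypothesis on stabilizers enters only through the next result.

\begin{prop}
\label{cover}
Let\/ $\F$ be a nonempty reduced stack with affine geometric
stabilizers. After shrinking, $\F$ is irreducible and there is an
affine, faithfully flat morphism $p:U\to\F$ from a quasi-affine
variety $U$.
\end{prop}

\begin{proof}
Take a smooth morphism $W\to\F$ from an irreducible affine variety,
and shrink $\F$ to its image. Let $\Om$ be an algebraic closure of
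$\K(W)$, and $\xi:\Spec\Om\to\F$ the resulting point. Consider the
morphisms $p:U\to\F$ from irreducible affine varieties such that $\xi$
lifts to $U$. One of them is $W\to\F$. Choose one with $\dim U$
minimal, and set $F=U\times_\F\Spec\Om$. This is a nonempty separated
algebraic space of finite type over $\Om$.

We claim that the image of $F(\Om)\to U(\Om)$ is finite. If $u$ is in
this image then $u^*:\K[U]\to\Om$ is injective, since otherwise $\xi$
would lift to the smaller variety defined by its kernel. So for
$a\in\K[U]\setminus\K$, the set of values of $a$ on $F(\Om)$ is
disjoint from $\K$. This set is constructible in $\bA^1(\Om)$, hence
finite or cofinite. As $\K$ is infinite, it is finite. Applying this
to generators of $\K[U]$ proves the claim.

Each nonempty fibre of $F\to U_\Om$ over an $\Om$-point $u$ is
$\Iso(p(u),\xi)\cong\Aut(\xi)$. Thus $F^\red$ is a finite disjoint
union of copies of $\Aut(\xi)^\red$, and $F$ is affine by Lemma
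\ref{points} and (C). By (A), (D) and $F\ne\emptyset$, the morphism
$U\times_\F W\to W$ is affine, flat and surjective over a nonempty
open set $W'\subseteq W$. By descent, the same holds for $p$ over the
image of $W'$. Shrink $\F$ to this image.
\end{proof}

Fix such a cover, and put $R=U\times_\F U$. For a scheme $S$ and a
morphism $x:S\to\F$, write $U_x=U\times_\F S$. A point of $U_x$ with
values in an $S$-scheme is a pair $(u,\alpha)$, where $u$ is a point
of $U$ and $\alpha:p(u)\to x$ is an isomorphism. The projection from
$U_x\times_SU_x=R\times_\F S$ to $R$ is
\begin{equation*}
c_x:\bigl((u,\alpha),(u',\alpha')\bigr)\longmapsto
(u,u',\alpha'^{-1}\alpha).
\end{equation*}
An isomorphism $\theta:x\to y$ induces an isomorphism $U_x\to U_y$ by
$(u,\alpha)\mapsto(u,\theta\alpha)$. The next lemma, a form of descent
for morphisms, says that $x$ can be recovered from $U_x$ and $c_x$.

\begin{lem}
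\label{descent}
Let\/ $x,y:S\to\F$. Every $S$-isomorphism $f:U_x\to U_y$ with\/
$c_y\circ(f\times f)=c_x$ is induced by a unique isomorphism
$\theta:x\to y$.
\end{lem}

\begin{proof}
The condition implies that $f$ preserves $u$, so we may write
$f(u,\alpha)=(u,\beta)$. Then $(u,\alpha)\mapsto\beta\alpha^{-1}$ is a
section of $\Iso(x,y)$ over $U_x$. For a pair of points the condition
reads $\beta'^{-1}\beta=\alpha'^{-1}\alpha$, that is,
$\beta\alpha^{-1}=\beta'\alpha'^{-1}$. So the two pullbacks of this
section to $U_x\times_SU_x$ agree. As $U_x\to S$ is an fppf cover, the
section comes from a unique $\theta$ over $S$, and
$\beta=\theta\alpha$.
\end{proof}

\subsection{The embedding in $[Z/\GL(n,\K)]$}
\label{s32}

We can now prove Kresch's theorem \cite[\S 3.5]{Kres} in the form we
need. Write $\Sym^{\le d}=\bigoplus_{j=0}^d\Sym^j$.

\begin{thm}
\label{quot}
A nonempty reduced stack\/ $\F$ with affine geometric stabilizers has
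a nonempty open substack isomorphic to $[X/\GL(n,\K)]$, for some $n$
and some quasiprojective variety $X$.
\end{thm}

\begin{proof}
Take $p:U\to\F$ as in Proposition \ref{cover}. Then $\cA=p_*\cO_U$ is
a finitely generated $\cO_\F$-algebra, with $U=\Spec_\F\cA$ and
$R=\Spec_\F(\cA\otimes\cA)$. As $R$ is affine and of finite type over
$U$, it is quasi-affine, so there is an immersion
$r=(r_1,\ldots,r_m):R\to\bA^m$. We regard the $r_i$ as sections of
$\cA\otimes\cA$.

\smallskip\noindent{\it Step 1: choosing equations.}
By (B) there is a coherent subsheaf $\cE\subseteq\cA$ which contains
$1$ and generates $\cA$, and such that each $r_i$ lies in the image of
$\cE\otimes\cE\to\cA\otimes\cA$. Indeed, on an affine atlas these
conditions only require $\cE$ to contain finitely many given elements.
Let $\cA_j$ be the image of $\Sym^{\le j}\cE$ in $\cA$, so that
$\cA_{-1}=0$ and $\cA_1=\cE$. The algebra
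$\bigoplus_{j\ge0}\cA_j/\cA_{j-1}$ is a quotient of $\Sym\cE$, so by
(A) we can shrink $\F$ to make it flat. Then all the $\cA_j/\cA_{j-1}$
are vector bundles. Hence each $\cA_j$ is a vector bundle, and is
locally a direct summand of $\cA$. In particular $\cE\to\cA$ stays
injective after any pullback, and the $r_i$ are sections of
$\cE\otimes\cE\subseteq\cA\otimes\cA$.

By the Hilbert basis theorem, for large $d$ the subbundle
$\cN=\ker(\Sym^{\le d}\cE\to\cA_d)$ generates the ideal
$\ker(\Sym\cE\to\cA)$. Therefore
\begin{equation}
x^*\cA=\Sym(x^*\cE)/(x^*\cN)\qquad\text{for every $x:S\to\F$.}
\label{pres}
\end{equation}
Let $n,k$ be the ranks of $\cE,\cN$, and define a quasiprojective
$\GL(n,\K)$-variety
\begin{equation*}
Z=\Gr\bigl(k,\Sym^{\le d}\K^n\bigr)\times(\K^n\otimes\K^n)^m.
\end{equation*}
The stack $[Z/\GL(n,\K)]$ classifies vector bundles $E$ of rank $n$
equipped with a rank $k$ subbundle of $\Sym^{\le d}E$ and $m$ sections
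of $E\otimes E$. So $(\cE,\cN,r_1,\ldots,r_m)$ defines a morphism
$\Phi:\F\to[Z/\GL(n,\K)]$.

\smallskip\noindent{\it Step 2: $\Phi$ is a monomorphism.}
Let $x,y:S\to\F$. An isomorphism $\Phi(x)\to\Phi(y)$ is an isomorphism
$g:x^*\cE\to y^*\cE$ respecting $\cN$ and the $r_i$. By \eqref{pres},
$g$ extends uniquely to an algebra isomorphism
$\tilde g:x^*\cA\to y^*\cA$, which also respects the $r_i$. Let
$f:U_x\to U_y$ be the $S$-isomorphism with $f^*=\tilde g^{-1}$. As a
function on $U_x\times_SU_x$, the section $x^*r_i$ is $r_i\circ c_x$,
and similarly for $y$. Thus $r\circ c_y\circ(f\times f)=r\circ c_x$.
Since $r$ is an immersion, $c_y\circ(f\times f)=c_x$. By Lemma
\ref{descent}, exactly one isomorphism $\theta:x\to y$ induces
$\tilde g$. As $x^*\cE,y^*\cE$ are subsheaves generating
$x^*\cA,y^*\cA$, inducing $\tilde g$ is the same as inducing $g$. So
$\Phi$ is fully faithful.

\smallskip\noindent{\it Step 3: the image of\/ $\Phi$.}
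The closure of the image of $\Phi$, with its reduced structure, is
$[Y/\GL(n,\K)]$ for an invariant closed subvariety $Y\subseteq Z$. As
$\F$ is reduced, $\Phi$ factors through a dominant monomorphism
$\F\to[Y/\GL(n,\K)]$. By (A) we can shrink $\F$ to make this flat. Its
image is then an open substack $[X/\GL(n,\K)]$, with $X$ open in $Y$.
The morphism $\F\to[X/\GL(n,\K)]$ is both a monomorphism and an fppf
cover, so it is an isomorphism.
\end{proof}

\begin{ex}
Let $\F=[\Spec\K/G]$, for an affine group scheme $G$ of finite type.
Then $U=\Spec\K$ and $R=G$, and $\cE$ is a finite-dimensional
subrepresentation of the regular representation $\cA=\K[G]$. Step 2
says that the point $(\cN,r_1,\ldots,r_m)$ of $Z$ has scheme-theoretic
stabilizer $G$ in $\GL(\cE)$. The variety $X$ is its orbit
$\GL(\cE)/G$.
\end{ex}

\section{Motivic invariants}
\label{s4}

We recall Joyce's hypotheses in \S\ref{s41}, and deduce his theorem in
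\S\ref{s42}.

\subsection{Assumptions on $\Up$}
\label{s41}

The following is the setting of \cite[Ass.~4.1]{Joyc}.

\begin{ass}
\label{ass}
Let $\La$ be a commutative $\Q$-algebra. Let $\Up$ assign to each
quasiprojective variety $X$ an element $\Up(X)\in\La$, depending only
on its isomorphism class, so that:
\begin{itemize}
\item[(i)] $\Up(X)=\Up(Y)+\Up(X\setminus Y)$ for each closed
subvariety $Y\subseteq X$;
\item[(ii)] $\Up(X\times Y)=\Up(X)\Up(Y)$ for all $X,Y$;
\item[(iii)] the elements $\ell=\Up(\bA^1)$ and $\ell^k-1$, $k\ge1$,
are units of $\La$.
\end{itemize}
\end{ass}

By (ii) and (iii) we have $\Up(\Spec\K)=1$. By (i) and noetherian
induction, $\Up$ is additive over any finite partition of $X$ into
locally closed subvarieties, because some piece contains a nonempty
open subset of $X$ when $X\ne\emptyset$.

\begin{lem}
\label{bundle}
Suppose Assumption \ref{ass} holds and\/ $G$ is special. If\/ $P$ is a
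principal\/ $G$-bundle over a quasiprojective variety $X$, then $P$ is
a quasiprojective variety and\/ $\Up(P)=\Up(G)\Up(X)$. Moreover
$\Up(G)$ is a unit.
\end{lem}

\begin{proof}
As $P$ is smooth and affine over $X$, it is a quasiprojective variety.
The base of a Zariski locally trivial fibration can be cut into
finitely many pieces over which the fibration is trivial. So $\Up$ is
multiplicative on such fibrations, and in particular on $P\to X$.
Choosing the columns of an invertible matrix one at a time gives a
tower of such fibrations with fibres $\bA^n\setminus\bA^i$. Hence
$\Up(\GL(n,\K))=\prod_{i=0}^{n-1}(\ell^n-\ell^i)$, which is a unit by
(iii). Finally, for $G\subseteq\GL(n,\K)$, the bundle
$\GL(n,\K)\to\GL(n,\K)/G$ shows that $\Up(G)$ divides this unit.
\end{proof}

\subsection{The homomorphism $\Up':\uSF(\Spec\K)\to\La$}
\label{s42}

Here is the main theorem, \cite[Th.~4.10]{Joyc}.

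\begin{thm}
\label{main}
Under Assumption \ref{ass}, there is exactly one $\Q$-algebra
homomorphism $\Up':\uSF(\Spec\K)\to\La$ satisfying
\begin{equation}
\Up'\bigl(\bigl[[X/G]\bigr]\bigr)=\Up(X)/\Up(G)
\label{value}
\end{equation}
for every action of a special algebraic $\K$-group $G$ on a
quasiprojective variety~$X$.
\end{thm}

\begin{proof}
Let $\F$ have affine geometric stabilizers. By a {\it decomposition}
of $\F$ we mean a finite partition into reduced locally closed
substacks $\F_i\cong[X_i/G_i]$, with $X_i$ a quasiprojective variety
and $G_i$ special. Apply Theorem \ref{quot} to $\F^\red$, remove the
open substack it provides, and repeat. As $\F$ is noetherian the
process stops, and gives a decomposition with $[\F]=\sum_i[\F_i]$.
So the classes in \eqref{value} span $\uSF(\Spec\K)$, which proves
uniqueness.

For existence, let $\F_i\cong[X_i/G_i]$ and $\G_j\cong[Y_j/H_j]$ be
two decompositions of $\F$, and put $P_{ij}=(X_i\times_\F Y_j)^\red$.
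Since $H_j$ is smooth, $P_{ij}$ is a principal $H_j$-bundle over the
reduced preimage of $\G_j$ in $X_i$. For fixed $i$ these preimages
partition $X_i$, so Lemma \ref{bundle} gives
$\Up(X_i)=\sum_j\Up(P_{ij})/\Up(H_j)$. Symmetrically,
$\Up(Y_j)=\sum_i\Up(P_{ij})/\Up(G_i)$. Hence
\begin{equation*}
\sum_i\frac{\Up(X_i)}{\Up(G_i)}
=\sum_{i,j}\frac{\Up(P_{ij})}{\Up(G_i)\Up(H_j)}
=\sum_j\frac{\Up(Y_j)}{\Up(H_j)}.
\end{equation*}
Define $\Up'([\F])$ to be this common value.

If $\G$ is closed in $\F$, decompositions of $\G$ and $\F\setminus\G$
together form one of $\F$. So $\Up'$ respects \eqref{cut}, and defines
a $\Q$-linear map on $\uSF(\Spec\K)$. Decompositions $[X_i/G_i]$ and
$[Y_j/H_j]$ of two stacks give the decomposition
$[(X_i\times Y_j)/(G_i\times H_j)]$ of their product, so $\Up'$ is
multiplicative by Assumption \ref{ass}(ii). Finally, the decomposition
of $[X/G]$ with a single piece gives \eqref{value}, and in particular
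$\Up'([\Spec\K])=1$.
\end{proof}

\end{document}
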